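\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spd}[2]{\langle#1,#2\rangle}
\newcommand{\al}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\Lam}{\Lambda}
\newcommand{\tv}{\tilde v}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[The onset of inflation]{The onset of inflation in cosmologies without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
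\keywords{Mean curvature flow, Lorentzian manifold, inflation, Dirac operator}

\begin{abstract}
We prove that the volume of a closed, initially expanding universe grows
exponentially, provided the inflaton potential varies by less than a factor
$4/3$ and there are barriers in the future. The initial hypersurface must either
be large and not expand too fast, or admit no metric of positive scalar
curvature. Neither symmetry nor closeness to a homogeneous model is assumed.
\end{abstract}
\maketitle

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Inflation, a period of exponential expansion driven by the potential $U$ of a
scalar field, is the standard explanation for the homogeneity of the universe. It
is an old objection that inflation might itself need a large homogeneous region in
order to begin, cf.\ \cite{GP}. This is known as the \emph{initial patch problem}.
In mathematical terms, one considers a spatially closed spacetime in which the
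potential is confined to a plateau, $0<\Lam_1\le U\le\Lam_2$, and asks whether an
expanding initial hypersurface, however inhomogeneous, leads to exponential growth
of the volume. Numerical experiments suggest that it does \cite{EKLS}.

Homogeneous models with a cosmological constant were treated by Wald \cite{Wa},
and a stability theory for nearly homogeneous data is due to Ringstr\"om
\cite{Ri}. For large inhomogeneities, Kleban and Senatore \cite{KS} proposed to
probe the spacetime with the mean curvature flow. They showed that, if the spatial
topology admits no positive scalar curvature, some region of each flow
hypersurface expands at least at the de Sitter rate, and Mirbabayi \cite{Mi}
showed that the least area of incompressible surfaces grows exponentially. Neither
fact forces the volume to become large. For a constant potential, exponential
growth of the volume was proved along with no-hair theorems in $2+1$ dimensions
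\cite{CSV}, and in $3+1$ dimensions in the presence of an isometry group with
two-dimensional orbits \cite{CHSV}. The closest result to ours is that of Wang and
Senatore \cite{WS}. Under the same symmetry assumption they allow a non-constant
potential, and prove that the volume grows at a rate between those of the de Sitter
spaces belonging to $\Lam_1$ and $\Lam_2$.

We shall solve the problem without any symmetry when $\Lam_2<\frac43\Lam_1$, see
Theorem~\ref{T:main}. If $\Lam_2<\frac65\Lam_1$, the volume even grows at least as
fast as in the de Sitter space belonging to $\Lam_1$, which is optimal. The
topological assumption of \cite{KS} is sufficient for this. On an arbitrary
topology it can be replaced by an upper bound for the initial mean curvature and a
condition of size: the initial hypersurface should be larger than a round sphere
whose radius is explicit and at most two Hubble radii. Thus, the initial patch has
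to be large, but it need not be homogeneous.

Our starting point is the evolution method in the form given to it by Gerhardt
\cite{Ge}. The existence theorem of Ecker and Huisken \cite{EH} assumed the
time-like convergence condition, which is violated during inflation. Gerhardt
found a gradient estimate that needs no curvature condition, so that a
hypersurface can be evolved for as long as barriers confine it to a compact set.
To this flow we couple a heat equation for a spinor $\psi$. The maximum principle
forces $\abs\psi^2$ to decay at the de Sitter rate, while a monotonicity formula
bounds $\int\abs\psi^2$ from below, and the volume is at least the quotient of the
two. The tools from spin geometry are classical and are credited below. The
coupled equation and its monotonicity formula are, as far as we know, new.

The case $\Lam_2\ge\frac43\Lam_1$ is not covered. In the symmetric class,
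\cite{WS} contains finer information than we obtain, and we do not claim to recover
the full range of parameters treated there.

The paper proceeds as follows. Section~\ref{S:1} fixes the conventions and
collects the facts about spinors that we need. The flow, the main theorem, and the
evolution equations are presented in Section~\ref{S:2}. Long time existence is
established in Section~\ref{S:3}, and the spinor is estimated in
Section~\ref{S:4}. The proof is completed in Section~\ref{S:5}.

\section{Notations and definitions}\label{S:1}

Throughout, $(N,\bar g)$ is a smooth, connected, globally hyperbolic spacetime of
dimension four with a compact, oriented Cauchy hypersurface $\mathcal S_0$. By
\cite{BS} we may write $N=\mathbb R\times\mathcal S_0$ and
\begin{equation}
d\bar s^2=e^{2\omega}\{-(dx^0)^2+\hat g_{ij}(x^0,x)\,dx^idx^j\},
\end{equation}
where $x^0$ increases towards the future. The space-like Cauchy hypersurfaces,
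which are always understood to be smooth, are the space-like graphs over
$\mathcal S_0$. Quantities in $N$ carry Greek indices, and $G_{\al\bet}=\bar
R_{\al\bet}-\frac12\bar R\bar g_{\al\bet}$ is the Einstein tensor.

For such a hypersurface $M$ we denote by $g_{ij}$, $R$, and $\abs M$ the induced
metric, its scalar curvature, and its volume. We use the \emph{future directed}
unit normal $\nu$, so that the equations of Gau{\ss} and Weingarten read
\begin{equation}
x^\al_{ij}=h_{ij}\nu^\al,\qquad \nu^\al_i=h_i^kx^\al_k,
\end{equation}
and a positive mean curvature $H=g^{ij}h_{ij}$ means expansion. The formulas of
\cite{Ge} apply after a reversal of the time orientation. We write
$\abs A^2=h_{ij}h^{ij}$, and $\sigma_{ij}=h_{ij}-\frac13Hg_{ij}$ is the shear. The
energy density including the shear is
\begin{equation}
\varrho=G_{\al\bet}\nu^\al\nu^\bet+\tfrac12\abs\sigma^2,
\end{equation}
and the contracted Gau{\ss} equation takes the form
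\begin{equation}\label{E:gauss}
R=2\varrho-\tfrac23H^2.
\end{equation}

\begin{definition}
Let $0<\Lam_1\le\Lam_2$. We say that $N$ satisfies the \emph{energy conditions}
with constants $\Lam_1,\Lam_2$, if
\begin{equation}\label{E:energy}
G_{\al\bet}\nu^\al\nu^\bet\ge\Lam_1\qquad\text{and}\qquad
\bar R_{\al\bet}\nu^\al\nu^\bet\ge-\Lam_2
\end{equation}
for all time-like unit vectors $\nu$. We set $H_i=\sqrt{3\Lam_i}$, $i=1,2$. The
corresponding Hubble radii are $3/H_i$.
\end{definition}

\begin{rem}\label{R:field}
Suppose that the Einstein equations
\begin{equation}
G_{\al\bet}=\varphi_\al\varphi_\bet
-\bigl(\tfrac12\varphi_\gamma\varphi^\gamma+U(\varphi)\bigr)\bar g_{\al\bet}
+T_{\al\bet}
\end{equation}
hold, where $\Lam_1\le U\le\Lam_2$ and $T$ satisfies the weak and the strong energy
condition. Then
\[
G_{\al\bet}\nu^\al\nu^\bet\ge U,\qquad
\bar R_{\al\bet}\nu^\al\nu^\bet\ge(\varphi_\al\nu^\al)^2-U,
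\]
hence \eqref{E:energy} is valid. At points where $\varrho<2\Lam_1$, the potential
exceeds the sum of all other contributions to $\varrho$.
\end{rem}

Next, let $(M,g)$ be a closed, connected, oriented Riemannian three-manifold. It
admits a spin structure, and we fix one. The real part of the Hermitian product of
spinors is denoted by $\spd\cdot\cdot$, and $(\cdot,\cdot)$ and $\norm\cdot$ stand
for the associated $L^2$-product and norm. Clifford multiplication by a vector $X$
is skew-symmetric with square $-\abs X^2$. In an orthonormal frame $(e_i)$ the
Dirac operator and the twistor operator are
\begin{equation}
D\psi=\sum_ie_i\cdot\nabla_i\psi,\qquad
P_j\psi=\nabla_j\psi+\tfrac13e_j\cdot D\psi.
\end{equation}
The Schr\"odinger--Lichnerowicz formula
\begin{equation}\label{E:lich}
D^2=\nabla^*\nabla+\tfrac14R
\end{equation}
and the identity $\abs{\nabla\psi}^2=\abs{P\psi}^2+\frac13\abs{D\psi}^2$ yield the
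formula behind Friedrich's eigenvalue estimate \cite{Fr},
\begin{equation}\label{E:friedrich}
\norm{P\psi}^2+\tfrac14\int_MR\abs\psi^2=\tfrac23\norm{D\psi}^2.
\end{equation}

\begin{definition}
$(M,g)$ has \emph{size at least $r$}, if some finite connected cover of $M$ admits
a smooth map of non-zero degree to the round three-sphere of radius $r$ which does
not increase lengths.
\end{definition}

The following proposition goes back to Vafa and Witten \cite{VW}, cf.\ \cite{At},
and see \cite{Ba} for the sharp constant. We recall the argument.

\begin{prop}\label{P:VW}
If $(M,g)$ has size at least $r$, then the Dirac operator of a finite cover of $M$
has an eigenvalue of modulus at most $3/(2r)$.
\end{prop}

\begin{proof}
We work on the cover. Identifying the unit sphere with $SU(2)$, we have a map $f$
into $SU(2)$ of non-zero degree with Lipschitz constant at most $1/r$. On spinors
with values in $\mathbb C^2$ consider $D_0=D\otimes1$ and
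\[
D_1=f^{-1}D_0f=D_0+B,\qquad B=\sum_ie_i\otimes f^{-1}df(e_i).
\]
The operator norm of $B$ is at most $3/r$. We may assume that $D$ is invertible.
The spectral flow of the family $D_0+sB$, $0\le s\le1$, equals $\pm\deg f$, cf.\
\cite{APS,At}, hence $D_0+sB$ has a non-trivial kernel for some $s$. This operator
differs from $D_0$ or from $D_1$ by at most $3/(2r)$, and both have the same
spectrum as $D$.
\end{proof}

Finally, we need a consequence of the work of Gromov and Lawson and of Perelman,
which can be found in \cite[Theorem 3]{KN}.

\begin{prop}\label{P:KN}
If $M$ admits no metric of positive scalar curvature, then $M$ is compactly
enlargeable, i.e., $(M,g)$ has size at least $r$ for every metric $g$ and every
$r>0$.
\end{prop}

\section{The evolution problem}\label{S:2}

Let $M_0$ be a space-like Cauchy hypersurface with $H\ge0$. We consider the mean
curvature flow
\begin{equation}\label{E:flow}
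\dot x=H\nu,\qquad x(0)=x_0,
\end{equation}
where $x_0$ is the embedding of $M_0$. It has a smooth solution on a maximal
interval $[0,T^*)$, and the flow hypersurfaces $M(t)$ are space-like graphs over
$\mathcal S_0$, cf.\ \cite[Sections 2 and 3]{Ge}. We identify them with each other
by means of the flow, and dots denote derivatives along the flow lines.

Since the future of $N$ could be cut off at will, some assumption on it is
unavoidable. For $p$ in the causal future of $M_0$, let $d(p)$ be the Lorentzian
distance from $M_0$ to $p$.

\begin{definition}\label{D:barrier}
$M_0$ has \emph{future barriers}, if for every $L>0$ there is a space-like Cauchy
hypersurface $S$ in the chronological future of $M_0$ whose mean curvature is
negative at all points $p\in S$ with $d(p)\le L$.
\end{definition}

If $N$ is future time-like geodesically complete, then $\{d\le L\}$ is precompact
and we may take $S=\{x^0=\mathrm{const}\}$. The definition also allows black holes,
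as long as their singularities lie behind contracting hypersurfaces. It plays the
role of the assumption in \cite{KS,CSV,CHSV} that all singularities are crushing,
and it will only be used to show that $T^*=\infty$.

We can now state the main result.

\begin{thm}\label{T:main}
Let $N$ satisfy the energy conditions \eqref{E:energy} with
$\Lam_2<\frac43\Lam_1$, and let $M_0$ be a space-like Cauchy hypersurface with
$H\ge0$ that has future barriers. Assume that one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $H\le H_2$ on $M_0$, and $M_0$ has size at least $r$ for some
\begin{equation}\label{E:rstar}
r>r_*=\frac6{H_2+\sqrt{4H_1^2-3H_2^2}}\,.
\end{equation}
\item $M_0$ admits no metric of positive scalar curvature.
\end{enumerate}
Then the flow \eqref{E:flow} exists for all $t\ge0$. For every $\gamma>0$ with
\begin{equation}\label{E:gamma}
\gamma\le3\Lam_1\qquad\text{and}\qquad\gamma<15\Lam_1-10\Lam_2
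\end{equation}
there is $c>0$ such that for all large $t$
\begin{equation}\label{E:main}
c\,e^{\gamma t}\le\abs{M(t)\cap\{\varrho<2\Lam_1\}}\le\abs{M(t)}
\le c^{-1}e^{3\Lam_2t}.
\end{equation}
In particular, $\gamma=\frac53\Lam_1$ is always admissible, and $\gamma=3\Lam_1$ is
admissible if $\Lam_2<\frac65\Lam_1$.
\end{thm}

By Remark~\ref{R:field}, the first inequality in \eqref{E:main} says that the region
dominated by the potential grows exponentially. The growth can also be expressed
without reference to the flow.

\begin{cor}\label{C:vol}
Under the assumptions of the theorem there is $c>0$ such that the spacetime volume
satisfies
\begin{equation}
\vol\{p\in J^+(M_0)\colon d(p)\le s\}\ge c\,e^{\gamma s/H_2}
\end{equation}
for all large $s$.
\end{cor}

\begin{rem}
(i) The size condition can be verified in a single patch. It suffices that $M_0$
contains a coordinate ball of radius greater than $\pi r_*$ in which
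$g_{ij}\ge\delta_{ij}$: wrap the ball radially around a sphere of radius slightly
greater than $r_*$, and map its complement to a point. Note that $r_*<6/H_2$.

(ii) If $\Lam_1=\Lam_2$, then $r_*$ is the Hubble radius, and the strict inequality
in \eqref{E:rstar} cannot be relaxed. Indeed, the waist of de Sitter space is a
round sphere of radius $r_*$ which is stationary under the flow.

(iii) The rate $3\Lam_1$ is optimal, since the flat slices of
$-ds^2+e^{2H_1s/3}\abs{dx}^2$ on $\mathbb R\times T^3$ satisfy
$\abs{M(t)}=\abs{M_0}e^{3\Lam_1t}$.
\end{rem}

The following evolution equations are well known, cf.\ \cite[Section 2]{Ge}.

\begin{lem}
The metric, the volume element, and the mean curvature satisfy
\begin{equation}\label{E:g}
\dot g_{ij}=2Hh_{ij},\qquad \tfrac d{dt}\,d\mu=H^2d\mu,
\end{equation}
and
\begin{equation}\label{E:H}
\dot H-\Delta H=-\bigl(\abs A^2+\bar R_{\al\bet}\nu^\al\nu^\bet\bigr)H.
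\end{equation}
\end{lem}

We identify the spinor bundles of the metrics $g(t)$ by parallel transport along the
$t$-lines of the cylinder with metric $dt^2+g(t)$. This identification preserves
the Hermitian product, and it defines $\dot\psi$ for a time dependent spinor $\psi$.
To account for the changing volume element we set
\begin{equation}\label{E:prime}
\psi'=\dot\psi+\tfrac12H^2\psi,\qquad\text{so that}\qquad
\tfrac d{dt}\norm\psi^2=2(\psi',\psi).
\end{equation}

\begin{lem}[Evolution of $D\psi$]\label{L:dirac}
For smooth time dependent spinors $\psi$ and $\chi$ we have
\begin{equation}\label{E:dirac}
((D\psi)',\chi)=(\psi',D\chi)-\tfrac12\int Hh^{ij}
\bigl\{\spd{e_i\cdot\nabla_j\psi}\chi+\spd\psi{e_i\cdot\nabla_j\chi}\bigr\}.
\end{equation}
\end{lem}

\begin{proof}
For a family of metrics with $\dot g=2q$, the variation formula of Bourguignon and
Gauduchon \cite{BG}, see also \cite[Proposition 3.1 and Section 5]{BGM}, states that
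\[
\tfrac d{dt}(D\psi)=D\dot\psi-q^{ij}e_i\cdot\nabla_j\psi
+\tfrac12(\nabla\tr q-\dv q)\cdot\psi.
\]
In our case $q=Hh$ and $\tr q=H^2$. Since
$D(H^2\psi)=H^2D\psi+\nabla(H^2)\cdot\psi$, we obtain
\[
(D\psi)'=D\psi'-q^{ij}e_i\cdot\nabla_j\psi-\tfrac12\dv q\cdot\psi.
\]
The divergence theorem, applied to the vector field
$q^{ij}\spd\psi{e_i\cdot\chi}\,e_j$, gives
\[
\int\spd{\dv q\cdot\psi}\chi=\int q^{ij}
\bigl\{\spd\psi{e_i\cdot\nabla_j\chi}-\spd{e_i\cdot\nabla_j\psi}\chi\bigr\},
\]
and \eqref{E:dirac} follows, because $D$ is symmetric.
\end{proof}

\section{Lower order estimates}\label{S:3}

In this section we assume \eqref{E:energy}, that $H\ge0$ on $M_0$, and that $M_0$
has future barriers. The ratio $\Lam_2/\Lam_1$ is arbitrary. Let
\[
b=\max\bigl(\max_{M_0}H-H_2,\,0\bigr).
\]
The first lemma is essentially contained in \cite{CSV}.

\begin{lem}\label{L:H}
On $M(t)$ we have
\begin{equation}\label{E:Hbound}
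0\le H\le H_2+be^{-2\Lam_2t}
\end{equation}
and
\begin{equation}\label{E:dist}
d\le H_2t+\frac b{2\Lam_2}\,.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{E:H} and the maximum principle, $H$ remains non-negative. Where
$H\ge H_2$, we use $\abs A^2\ge\frac13H^2$ and \eqref{E:energy} to get
\[
\dot H-\Delta H\le-\tfrac13H(H+H_2)(H-H_2)\le-2\Lam_2(H-H_2),
\]
which implies the upper bound in \eqref{E:Hbound}.

If $H$ vanishes identically on $M_0$, the flow is stationary and \eqref{E:dist} is
trivial. Otherwise $H>0$ for $t>0$ by the strong maximum principle. The
hypersurfaces $M(s)$, $0<s<t$, then foliate the region between $M_0$ and $M(t)$,
where the metric equals
\begin{equation}\label{E:lapse}
-H^2ds^2+g(s).
\end{equation}
A causal curve from $M_0$ to $M(t)$ therefore has length at most
$\int_0^t\max_{M(s)}H\,ds$.
\end{proof}

\begin{lem}\label{L:compact}
If $T^*<\infty$, the flow hypersurfaces stay in a compact subset of $N$.
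\end{lem}

\begin{proof}
Take $S$ as in Definition~\ref{D:barrier} for $L=H_2T^*+b/(2\Lam_2)$. Suppose that
$M(t)$ touches $S$ for the first time, at a point $p$. Then $d(p)\le L$ by
\eqref{E:dist}, so that the mean curvature of $S$ at $p$ is negative. Since $M(t)$
lies in the past of $S$, its mean curvature at $p$ is not larger than that of $S$,
contradicting \eqref{E:Hbound}. Hence the flow stays between $M_0$ and $S$.
\end{proof}

Let $u$ be the restriction of $x^0$ to $M(t)$, let $\eta=e^\omega dx^0$, and put
$\tv=\eta_\al\nu^\al$. Then
\begin{equation}\label{E:v}
\tv^2=1+e^{2\omega}\abs{\nabla u}^2.
\end{equation}
The next proposition is Gerhardt's gradient estimate \cite[Section 3]{Ge}. We
include a short version of his proof, to make clear that only compactness is used.

\begin{prop}\label{P:grad}
As long as the flow stays in a compact set $K\subset N$, the quantity $\tv$ is
bounded by a constant depending only on $K$ and $M_0$.
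\end{prop}

\begin{proof}
Write $\mathcal L=\frac d{dt}-\Delta$, and let $c$ denote constants depending on
$K$. By \cite[Lemma 3.2]{Ge},
\begin{align*}
\mathcal L\tv={}&-\abs A^2\tv-2h^{ij}x_i^\al x_j^\bet\eta_{\al\bet}
-g^{ij}\eta_{\al\bet\gamma}x_i^\bet x_j^\gamma\nu^\al\\
&-\bar R_{\al\bet}\nu^\al x_k^\bet\eta_\gamma x_l^\gamma g^{kl}.
\end{align*}
Moreover, $\tv_i=\eta_{\al\bet}\nu^\al x_i^\bet+e^\omega h_i^ku_k$ and
$\mathcal Lu=-g^{ij}\bar\nabla^2x^0(x_i,x_j)$. With respect to a fixed Riemannian
metric on $N$, the normal and the unit tangent vectors of $M(t)$ have length at
most $c\tv$. Setting $X=\abs{\nabla\log\tv}$, we deduce
\begin{gather*}
\mathcal L\log\tv\le-\abs A^2+c\abs A\tv+c\tv^2+X^2,\\
X\le\abs A+c\tv,\qquad \abs{\mathcal Lu}\le c\tv^2.
\end{gather*}
The bound for $X$ implies $X^2\le(\abs A-\frac c2\tv)^2+3cX\tv$. Thus the terms
containing $\abs A$ cancel, and with a new constant
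\begin{equation}\label{E:logv}
\mathcal L\log\tv\le c\tv(X+\tv).
\end{equation}

We may assume $x^0\ge0$ in $K$. For $\kappa\ge1$ consider
$w=\log\tv+e^{\kappa u}$, and let $z=\kappa e^{\kappa u}\ge1$. Suppose that the
maximum of $w$ over a compact time interval $[0,T]$ is attained at a positive time
and at a point where $\tv\ge2$. There we have $X=z\abs{\nabla u}\le cz\tv$ and
$\tv^2\le c\abs{\nabla u}^2$ by \eqref{E:v}. Hence \eqref{E:logv} yields
\[
0\le\mathcal Lw\le cz\tv^2-\kappa z\abs{\nabla u}^2
\le(c-\kappa)z\abs{\nabla u}^2,
\]
which is impossible for large $\kappa$. Therefore $w$ is bounded.
\end{proof}

\begin{cor}\label{C:long}
$T^*=\infty$.
\end{cor}

\begin{proof}
Otherwise, by Lemma~\ref{L:compact} and Proposition~\ref{P:grad}, the graph function
of $M(t)$ solves a uniformly parabolic quasilinear equation and is bounded in
$C^1$. Bounds for all higher derivatives follow, cf.\ \cite[Sections 4 and 5]{Ge},
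and the flow extends beyond $T^*$.
\end{proof}

\section{Estimates for the spinor}\label{S:4}

We now suppose that there are $t_0\ge0$ and a constant $a$ such that
\begin{equation}\label{E:a}
H_1^2\le a^2<\tfrac43H_1^2\qquad\text{and}\qquad 0\le H\le a\quad\text{for }t\ge t_0.
\end{equation}
Only \eqref{E:gauss}, \eqref{E:g}, \eqref{E:a}, and the first inequality in
\eqref{E:energy} will be used, so we may work on any finite cover of the flow
hypersurfaces. Define
\begin{equation}
W=\tfrac16(H^2-H_1^2),\qquad W_0=\tfrac16(a^2-H_1^2).
\end{equation}
Then $W\le W_0$, and \eqref{E:gauss} and \eqref{E:energy} give
\begin{equation}\label{E:R}
\tfrac14R\ge\tfrac14\abs\sigma^2-W.
\end{equation}

Let $\psi$ be the solution of
\begin{equation}\label{E:heat}
\psi'=-2D^2\psi+W\psi,\qquad t\ge t_0,
\end{equation}
with a smooth initial value $\psi(t_0)\ne0$. This is a linear, strictly parabolic
system with smooth coefficients, so $\psi$ is smooth and exists for all $t\ge t_0$.
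The coefficients are chosen so that $H$ drops out of the equation for
$\abs\psi^2$, and so that a term without a sign drops out of the equation for
$\norm{D\psi}^2$.

\begin{lem}\label{L:sup}
The spinor satisfies
\begin{equation}
\abs\psi^2\le e^{-H_1^2(t-t_0)}\max\abs{\psi(t_0)}^2.
\end{equation}
\end{lem}

\begin{proof}
From \eqref{E:lich}, \eqref{E:prime}, and \eqref{E:heat} we infer
\[
\tfrac d{dt}\abs\psi^2-2\Delta\abs\psi^2
=-4\abs{\nabla\psi}^2-(R+H^2-2W)\abs\psi^2.
\]
By \eqref{E:gauss}, $R+H^2-2W=2\varrho+\Lam_1\ge3\Lam_1=H_1^2$, and the maximum
principle applies.
\end{proof}

To bound the $L^2$-norm from below we introduce
\begin{equation}
m=\norm\psi^2,\quad E=\norm{D\psi}^2,\quad F=\norm{D^2\psi}^2,\quad
Y=\int W\abs\psi^2.
\end{equation}
In view of \eqref{E:prime} and \eqref{E:heat},
\begin{equation}\label{E:m}
\tfrac12\dot m=-2E+Y.
\end{equation}

\begin{lem}[Evolution of $E$]\label{L:E}
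At any time $t\ge t_0$ and for any number $\tau\ge1$ we have
\begin{equation}\label{E:E}
\tfrac12\dot E\le-\Bigl(2-\frac{2\tau}3\Bigr)F
+\Bigl(\frac{a^2}{6\tau}-\frac{H_1^2}3+(\tau-1)W_0\Bigr)E+\frac{a^2}{4\tau}\,Y.
\end{equation}
\end{lem}

\begin{proof}
We apply Lemma~\ref{L:dirac} with $\chi=D\psi$, so that the left-hand side of
\eqref{E:dirac} is $\frac12\dot E$. By \eqref{E:heat},
\[
(\psi',D\chi)=-2F+\int W\spd\psi{D\chi}.
\]
Next, we decompose $Hh^{ij}=\frac13H^2g^{ij}+H\sigma^{ij}$. Since
$\frac16H^2=W+\frac16H_1^2$ and $(\psi,D\chi)=E$, the trace part contributes
\[
-\tfrac16\int H^2\bigl\{\abs\chi^2+\spd\psi{D\chi}\bigr\}
=-\tfrac13H_1^2E-\int W\abs\chi^2-\int W\spd\psi{D\chi}.
\]
The two integrals of $W\spd\psi{D\chi}$ cancel, and we are left with
\begin{equation}\label{E:E1}
\tfrac12\dot E=-2F-\tfrac13H_1^2E-\int W\abs\chi^2+I,
\end{equation}
where
\[
I=-\tfrac12\int H\sigma^{ij}
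\bigl\{\spd{e_i\cdot\nabla_j\psi}\chi+\spd\psi{e_i\cdot\nabla_j\chi}\bigr\}.
\]

As $\sigma$ is symmetric and trace-free, $\sigma^{ij}e_i\cdot e_j=0$, and $\nabla_j$
may be replaced by $P_j$ in $I$. Furthermore,
$\sum_j\abs{\sigma^{ij}e_i\cdot\phi}^2=\abs\sigma^2\abs\phi^2$ for any spinor
$\phi$. Let us abbreviate
\[
Z(\phi)=\norm{P\phi}^2+\tfrac14\int\abs\sigma^2\abs\phi^2.
\]
The Schwarz inequality, the bound $0\le H\le a$, and the inequality
$a\xi\zeta\le\frac{a^2}{4\tau}\xi^2+\tau\zeta^2$ then yield
\begin{equation}\label{E:I}
\abs I\le a\int\bigl\{\abs{P\psi}\cdot\tfrac12\abs\sigma\abs\chi
+\tfrac12\abs\sigma\abs\psi\cdot\abs{P\chi}\bigr\}
\le\frac{a^2}{4\tau}Z(\psi)+\tau Z(\chi).
\end{equation}
On the other hand, \eqref{E:friedrich} and \eqref{E:R} imply
\[
Z(\psi)\le\tfrac23E+Y,\qquad Z(\chi)\le\tfrac23F+\int W\abs\chi^2.
\]
Inserting these estimates in \eqref{E:E1} and observing that
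$(\tau-1)\int W\abs\chi^2\le(\tau-1)W_0E$, we obtain \eqref{E:E}.
\end{proof}

We first use this inequality to control the frequency $\lambda=(E/m)^{1/2}$. The
polynomial $4\lambda^2-2a\lambda+a^2-H_1^2$ has the zeros
\begin{equation}\label{E:roots}
\lambda_\pm=\tfrac14\Bigl(a\pm\sqrt{4H_1^2-3a^2}\,\Bigr),
\end{equation}
and \eqref{E:a} ensures that they are real and that
\begin{equation}\label{E:order}
\lambda_-<\tfrac a4<\lambda_+\le\tfrac a2.
\end{equation}

\begin{lem}\label{L:freq}
Suppose $\lambda(t_0)<\lambda_+$. Then $m>0$ for all $t\ge t_0$, and there is
$t_1\ge t_0$ such that
\begin{equation}\label{E:freq}
E\le\frac{a^2}{16}\,m\qquad\text{for all }t\ge t_1.
\end{equation}
\end{lem}

\begin{proof}
We argue on the maximal interval starting at $t_0$ on which $m>0$. Consider a time
at which $\frac a4\le\lambda\le\frac a2$, and choose $\tau=a/(2\lambda)\in[1,2]$.
Since $E=(\psi,D^2\psi)$, we have $F\ge\lambda^4m$. From \eqref{E:m} and
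\eqref{E:E} we conclude
\begin{align*}
\lambda\dot\lambda&=\frac{\dot E-\lambda^2\dot m}{2m}\\
&\le\frac{2\tau}3\lambda^4
+\Bigl(\frac{a^2}{6\tau}-\frac{H_1^2}3+(\tau-1)W_0\Bigr)\lambda^2
+\Bigl(\frac{a^2}{4\tau}-\lambda^2\Bigr)\frac Ym\,.
\end{align*}
The coefficient of $Y/m$ equals $\frac12a\lambda-\lambda^2\ge0$, and $Y/m\le W_0$.
Because $\frac13H_1^2+2W_0=\frac13a^2$, it follows that
\[
\lambda\dot\lambda\le\tfrac23a\lambda^3-\tfrac13a^2\lambda^2+aW_0\lambda,
\]
that is,
\begin{equation}\label{E:ode}
\dot\lambda\le\tfrac23a(\lambda-\lambda_-)(\lambda-\lambda_+).
\end{equation}

Let $\lambda_0=\max(\lambda(t_0),\frac a4)$. By \eqref{E:order}, the right-hand side
of \eqref{E:ode} is bounded above by a negative constant on
$[\frac a4,\lambda_0]$. Hence $\lambda\le\lambda_0$ throughout, and \eqref{E:m}
gives $\dot m\ge-(4\lambda_0^2+\frac13H_1^2)m$, so that $m$ never vanishes. For the
same reason, $\lambda\le\frac a4$ after a finite time, and this inequality is
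preserved from then on.
\end{proof}

The choice $\tau=3$ leads to the monotonicity formula.

\begin{prop}\label{P:mono}
The quantity $Q=\frac{a^2}{12}m-E$ satisfies
\begin{equation}\label{E:mono}
\dot Q\ge\tfrac29(6H_1^2-5a^2)E.
\end{equation}
In particular, $Q$ is non-decreasing if $a^2\le\frac65H_1^2$. If
$\lambda(t_0)<\lambda_+$, then there is $c>0$ such that
\begin{equation}\label{E:mass}
m\ge c\,e^{-\bet t}\quad\text{for }t\ge t_1,\qquad
\bet=\tfrac23\max(5a^2-6H_1^2,\,0).
\end{equation}
\end{prop}

\begin{proof}
For $\tau=3$ the term containing $F$ disappears from \eqref{E:E}, and there remains
\[
\tfrac12\dot E\le\bigl(\tfrac7{18}a^2-\tfrac23H_1^2\bigr)E+\tfrac1{12}a^2Y.
\]
We subtract this from $\frac{a^2}{12}$ times \eqref{E:m}. The terms containing $Y$
cancel, and we get $\frac12\dot Q\ge(\frac23H_1^2-\frac59a^2)E$, which is
\eqref{E:mono}.

For $t\ge t_1$, \eqref{E:freq} shows that $Q\ge\frac{a^2}{48}m>0$ and $E\le3Q$.
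Therefore $\dot Q\ge-\bet Q$, and \eqref{E:mass} follows from $m\ge12a^{-2}Q$.
\end{proof}

\section{Growth of the volume}\label{S:5}

We can now put the estimates together.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The flow exists for all time by Corollary~\ref{C:long}. From \eqref{E:g} and
\eqref{E:Hbound} we have
\[
\tfrac d{dt}\log\abs{M(t)}\le\bigl(H_2+be^{-2\Lam_2t}\bigr)^2,
\]
which gives the upper bound in \eqref{E:main}.

For the lower bound we have to choose $a$, $t_0$, and $\psi(t_0)$. Observe first
that the constant $\bet$ in \eqref{E:mass} satisfies
\[
H_1^2-\bet=\min\bigl(3\Lam_1,\,15\Lam_1-\tfrac{10}3a^2\bigr).
\]
By \eqref{E:gamma} we therefore have
\begin{equation}\label{E:rate}
\gamma\le H_1^2-\bet
\end{equation}
if $a=H_2$, and also if $a$ is slightly larger than $H_2$.

In case (i) we take $a=H_2$ and $t_0=0$. Then \eqref{E:a} holds by
Lemma~\ref{L:H}, since $b=0$, and \eqref{E:rstar} and \eqref{E:roots} show that
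$\lambda_+=3/(2r_*)$. Thus $M(t_0)$ has size at least $r$ for some
$r>3/(2\lambda_+)$.

In case (ii) we fix $a>H_2$ so close to $H_2$ that $a^2<\frac43H_1^2$ and
\eqref{E:rate} are valid. By Lemma~\ref{L:H} there is $t_0$ for which \eqref{E:a}
holds. By Proposition~\ref{P:KN}, $M(t_0)$ again has size at least $r$ for some
$r>3/(2\lambda_+)$.

In both cases Proposition~\ref{P:VW} provides a finite cover of $M(t_0)$ carrying an
eigenspinor of $D$ whose eigenvalue has modulus less than $\lambda_+$. We lift the
metrics $g(t)$ and all other geometric quantities to this cover. This multiplies
all volumes by the number of sheets, so it suffices to prove \eqref{E:main} there.
Let $\psi$ be the solution of \eqref{E:heat} starting from the eigenspinor. Then
$\lambda(t_0)<\lambda_+$, and all results of Section~\ref{S:4} apply.

Let $t\ge t_1$ and $\Omega(t)=M(t)\cap\{\varrho<2\Lam_1\}$. We claim that
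$\Omega(t)$ carries at least a third of $m$. Indeed, \eqref{E:gauss},
\eqref{E:friedrich}, \eqref{E:freq}, and $a^2<4\Lam_1$ yield
\[
\int\varrho\abs\psi^2=\int\bigl(\tfrac12R+\tfrac13H^2\bigr)\abs\psi^2
\le\tfrac43E+\tfrac13a^2m\le\tfrac5{12}a^2m\le\tfrac53\Lam_1m.
\]
Since $\varrho\ge\Lam_1$ everywhere, and $\varrho\ge2\Lam_1$ outside $\Omega(t)$, we
infer
\[
\Lam_1\int_{M(t)\setminus\Omega(t)}\abs\psi^2
\le\int(\varrho-\Lam_1)\abs\psi^2\le\tfrac23\Lam_1m,
\]
and the claim is proved. Combining it with Lemma~\ref{L:sup} and \eqref{E:mass}, we
conclude that
\[
\abs{\Omega(t)}\ge\frac m{3\max\abs\psi^2}\ge c\,e^{(H_1^2-\bet)t}
\]
with a positive constant $c$. In view of \eqref{E:rate}, this is the lower bound in
\eqref{E:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:vol}]
By the theorem the flow is not stationary, so the metric has the form
\eqref{E:lapse} in the region between $M_0$ and $M(t)$. Using \eqref{E:Hbound} and
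\eqref{E:g}, we see that this region has the volume
\[
\int_0^t\!\int_{M(s)}H\ge\frac1{H_2+b}\int_0^t\!\int_{M(s)}H^2
=\frac{\abs{M(t)}-\abs{M_0}}{H_2+b}\,.
\]
By \eqref{E:dist} it is contained in $\{d\le H_2t+b/(2\Lam_2)\}$, and the result
follows from \eqref{E:main}.
\end{proof}

\begin{rem}
The number $\frac43$ has a geometric meaning. At a point where $R=0$ and
$H_1\le H\le H_2$, the relations \eqref{E:gauss} and \eqref{E:energy} give
$\abs\sigma^2\le\frac23(H^2-H_1^2)$, hence the principal curvatures are bounded
below by
\[
\tfrac13H-\tfrac23\sqrt{H^2-H_1^2}.
\]
This bound is positive for all such $H$ exactly when $\Lam_2<\frac43\Lam_1$. For
larger ratios the shear is allowed to contract one direction, and thereby to raise
the frequency of the spinor. We do not know whether the volume still has to grow
exponentially in that case.
\end{rem}

\end{document}
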